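\documentclass[aps,preprint,amsmath,amssymb,11pt]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{slashed}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\BR}{\mathrm{BR}}

\begin{document}

\title{Search for anomalous $Z\nu\bar\nu\gamma$ couplings with a CP-odd photon asymmetry at a Tera-Z factory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The best existing Tera-Z projection for an anomalous $Z\to\nu\bar\nu\gamma$ decay counts mono-photon events. Its $3\sigma$ reach in the branching ratio is $1.9\times10^{-9}$, or $2.6\times10^{-7}$ if the background is uncertain by $5\%$. Both of its benchmark interactions contain a CP-odd coupling. We show that on the $Z$ pole this coupling interferes with the tree-level Standard Model amplitude and gives the photon a forward--backward asymmetry linear in the coupling. We derive the photon distribution with the full $W$-exchange and $WW\gamma$ contributions and measure the asymmetry with the event weight $E_\gamma p_z p_T^2$. For flavor-universal couplings to left-handed neutrinos and $125~\mathrm{ab}^{-1}$ at the FCC-ee, the statistical $3\sigma$ reach is $6.6\times10^{-11}$ for the dimension-8 benchmark and $1.3\times10^{-10}$ for the dimension-6 benchmark. These are about $30$ and $14$ times better than the counting results without systematic errors. The observable vanishes for every CP-conserving process, so uncertainties in the rate or shape of the background cannot imitate it. The relevant systematic error is the forward--backward asymmetry of the apparatus, for which we give the required accuracy.
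\end{abstract}

\maketitle

\section{Introduction}

Rare $Z$ decays test physics beyond the Standard Model (SM) in channels where the SM rate is very small. The decay $Z\to\nu\bar\nu\gamma$ first occurs at one loop, with a branching ratio of $7.16\times10^{-10}$ \cite{Hernandez}, and single-photon searches at LEP bound it at about $10^{-6}$ \cite{L3,DELPHI}. The Tera-Z runs of the FCC-ee \cite{FCC} and the CEPC \cite{CEPC} would produce several times $10^{12}$ $Z$ bosons. We take on-peak luminosities of $125~\mathrm{ab}^{-1}$ and $100~\mathrm{ab}^{-1}$, respectively.

The strongest projection that we know of is due to Denizli, Senol and K\"oksal \cite{DSK}. They simulate $e^+e^-\to\nu\bar\nu\gamma$ with an anomalous contact vertex and count the events that pass a set of cuts. At the FCC-ee they find a $3\sigma$ reach of $1.90\times10^{-9}$ for a dimension-6 interaction and $1.95\times10^{-9}$ for a dimension-8 interaction. The excess is quadratic in the coupling and lies on top of $5.7\times10^6$ SM events, so a background uncertainty of $1\%$ already weakens the reach to $5\times10^{-8}$. They also observe a forward--backward asymmetry in their dimension-8 sample and suggest using it to tell the operators apart. It does not enter their limits.

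The photon asymmetry in $e^+e^-\to\gamma Z$ has long been known to test CP \cite{Stodolsky,Czyz,CR}. Choudhury and Rindani \cite{CR} computed it for anomalous $\gamma ZZ$ and $\gamma\gamma Z$ vertices and noted that normalization errors cancel in it. At the energies they considered, $200$ and $500$ GeV, it requires form factors with absorptive parts. It is also known that a resonance width can supply the absorptive phase for a CP asymmetry \cite{NP,CLW}. We combine these two ideas with the method of optimal event weights \cite{AS,DN}.

The interaction is the dimension-6 vertex of Refs.~\cite{DW,DSK},
\begin{equation}
\mathcal L=\frac{e}{\Lambda^2}\left(\kappa_1F_{\mu\nu}+\kappa_2\tilde F_{\mu\nu}\right)Z^\nu\sum_{f=e,\mu,\tau}\bar\nu_f\gamma^\mu P_L\nu_f ,
\label{L}
\end{equation}
where Hermiticity makes $\kappa_{1,2}$ real. We couple it to the three left-handed SM neutrinos, and treat single-flavor couplings in Sec.~III. Under CP each of $F$, $Z$ and the neutrino current changes sign, apart from the reflection of its indices. Hence $\kappa_1$ is CP-odd and $\kappa_2$ is CP-even.

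The dimension-6 benchmark of Ref.~\cite{DSK} is $\kappa_1=\kappa_2$. Its dimension-8 benchmark is the contact vertex of Ref.~\cite{Maya}, which comes from operators such as $i(\phi^\dagger D^\mu\phi)\bar\ell_L\gamma^\nu\ell_LB_{\mu\nu}$. That vertex is proportional to $k_\mu\gamma_\nu-\slashed k g_{\mu\nu}$, so it is the special case
\begin{equation}
\frac{e\kappa_1}{\Lambda^2}=\frac{2v_H^2\alpha_8}{\Lambda^4},\qquad\kappa_2=0,\qquad v_H=246~\text{GeV}.
\label{match}
\end{equation}
The CP-odd fraction $f_1=\kappa_1^2/(\kappa_1^2+\kappa_2^2)$ is therefore $1/2$ for the first benchmark and $1$ for the second.

With $x=2E_\gamma/M_Z$, Eq.~(\ref{L}) by itself gives
\begin{equation}
\frac{d\Gamma}{dx}=\frac{\alpha M_Z^5}{192\pi^2}\frac{\kappa_1^2+\kappa_2^2}{\Lambda^4}\,x^3(2-x),\qquad
\BR=2.92\times10^{-9}\,\frac{\kappa_1^2+\kappa_2^2}{(\Lambda/\text{TeV})^4},
\label{width}
\end{equation}
as follows from Eq.~(\ref{norm}) below. Per flavor, this agrees with Eq.~(7) of Ref.~\cite{DSK} and with Eq.~(10) of Ref.~\cite{Maya}, whose energy variable is $x/2$. As in Ref.~\cite{DSK}, a reach in $\BR$ means a reach in the couplings, expressed through the branching ratio that they induce.

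In this work we derive the term linear in $\kappa_1$ in the mono-photon cross section (Sec.~II) and obtain the sensitivity of an observable that isolates it (Sec.~III). The calculation is at tree level, with resummed initial-state radiation (ISR) for the resonance. The remaining integrals are done with a small quadrature whose nodes are listed. We perform no simulation. The photon efficiency and the size of the reducible backgrounds are taken from Ref.~\cite{DSK}.

\section{Analysis of the photon asymmetry in $\nu\bar\nu\gamma$ production at the FCC-ee/CEPC}

We consider $e^-(p_1)\,e^+(p_2)\to\nu(p_3)\,\bar\nu(p_4)\,\gamma(k)$ with massless fermions and unpolarized beams. Momenta are measured in units of $\sqrt s$, and $s_{ij}=2p_i\cdot p_j$. If $\theta$ is the angle between the photon and the electron beam, we define
\begin{gather}
x=2E_\gamma/\sqrt s,\qquad y=x\cos\theta,\qquad x_T^2=x^2-y^2,\qquad z=s_{34}=1-x,\nonumber\\
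a=s_{1k}=\frac{x-y}{2},\qquad b=s_{2k}=\frac{x+y}{2},\qquad\bar a=1-a,\qquad\bar b=1-b .
\end{gather}
For a single photon, the final cut of Ref.~\cite{DSK}, $\slashed E_T^2/E_T^\gamma>16$ GeV, is $p_T^\gamma>16$ GeV. We use the same region, $x_T>x_0=0.351$. The other photon cuts of that analysis then hold automatically.

CP leaves the unpolarized initial state unchanged and reverses the photon momentum. The veto on other visible particles is CP invariant if it is blind to charge and symmetric between the hemispheres. Summing over the unobserved particles, every CP-conserving theory therefore satisfies
\begin{equation}
d\sigma(x,y)=d\sigma(x,-y)
\label{null}
\end{equation}
to all orders. This covers ISR, the SM loop decay and the reducible $\ell^+\ell^-\gamma$ and $\gamma\gamma\gamma$ backgrounds. The CKM phase enters only through multi-loop diagrams and is neglected.

We now compute the violation of Eq.~(\ref{null}) caused by $\kappa_1$. The SM amplitudes are known \cite{Berends,AKS}, but we need them in the same phase convention as the anomalous one. Our spinors obey $\ab{ij}[ji]=s_{ij}$, $\ab{ij}^*=[ji]$ and $[i|\gamma^\mu|j\rangle[m|\gamma_\mu|n\rangle=2[im]\ab{nj}$. Take a left-handed electron and the photon polarization $\epsilon^\mu=[k|\gamma^\mu|1\rangle/(\sqrt2\ab{1k})$, for which emission from the electron vanishes. Let
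\[
j_e=[2|\gamma|1\rangle,\qquad j_\nu=[3|\gamma|4\rangle,\qquad j_1=[3|\gamma|1\rangle,\qquad j_2=[2|\gamma|4\rangle .
\]
Emission from the positron, the $WW\gamma$ vertex and the anomalous vertex give, respectively,
\begin{align}
-\frac1b\,[2|\slashed\epsilon\,(\slashed k-\slashed p_2)\,\slashed j_\nu|1\rangle&=2\sqrt2\,A,&A&=\frac{\ab{14}^2[34]}{\ab{1k}\ab{k2}},\nonumber\\
2(j_2\cdot\epsilon)(j_1\cdot k)-2(j_1\cdot j_2)(\epsilon\cdot p_3)&=2\sqrt2\,C,&C&=\frac{\ab{14}^2[24][3k]}{\ab{1k}},\\
(k\cdot j_\nu)(\epsilon\cdot j_e)-(k\cdot j_e)(\epsilon\cdot j_\nu)&=\sqrt2\,S,&S&=\ab{14}[2k][3k].\nonumber
\end{align}
With $u=s_{13}$, $v=s_{24}$ and $\mu=M_W^2/s$, the $W$-exchange diagrams add up to
\begin{equation}
W=\frac{\mu}{\mu+u}\left(A+\frac{C}{\mu+v}\right).
\label{W}
\end{equation}
The relative sign is fixed by collinear factorization. For $k\parallel p_1$, momentum conservation gives $C/A=s_{3k}=u-v$. Then $W=\mu A/(\mu+v)$, which has the propagator required for emission from the electron. Up to an overall phase, the amplitude for flavor $f$ is
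\begin{equation}
\mathcal M_f=8eG_F\sqrt s\left[g_L\,\chi(zs)\,A+\delta_{fe}W-i(\varepsilon_1+i\varepsilon_2)\,g_L\,\chi(s)\,S\right],
\label{M}
\end{equation}
where
\[
\chi(s)=\frac{M_Z^2}{M_Z^2-s-iM_Z\Gamma_Z},\qquad\varepsilon_i=\frac{\kappa_i\,s}{g_Z\Lambda^2},\qquad g_Z^2=4\sqrt2G_FM_Z^2,
\]
$g_L=-\frac12+s_W^2$ and $g_R=s_W^2$. At low energy the first two terms reduce to the usual coupling $g_L+\delta_{fe}$. The factor $i$ in the last term comes from the derivative in $F_{\mu\nu}$. The signs of $\kappa_{1,2}$ depend on conventions and do not affect the reach. On the pole $\chi(s)=iM_Z/\Gamma_Z$, so the $\kappa_1$ term has a real coefficient and interferes with the SM terms.

The other helicities follow from symmetry. By CP, the opposite photon helicity is obtained through $a\leftrightarrow b$ and $\varepsilon_1\to-\varepsilon_1$. Right-handed electrons have no $W$ exchange. In that case the neutrino tensor, averaged over directions, is proportional to $q^\mu q^\nu-q^2g^{\mu\nu}$ with $q=p_3+p_4$, which is even under parity. Their contribution is thus the $Z$-exchange part of the left-handed one, with $g_L\to g_R$ and $\varepsilon_2\to-\varepsilon_2$.

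To square Eq.~(\ref{M}) we use
\[
T_{ijmn}=\mathrm{Re}\,\ab{ij}[jm]\ab{mn}[ni]=\tfrac12(s_{ij}s_{mn}-s_{im}s_{jn}+s_{in}s_{jm}).
\]
The imaginary parts are odd under reflection of the neutrinos in the plane of the beam and the photon, so they average to zero. The products are
\begin{align}
|A|^2&=\frac{s_{14}^2z}{ab},&\mathrm{Re}\,A^*C&=\frac{s_{14}^2T_{k243}}{ab},&|C|^2&=\frac{s_{14}^2\,v\,s_{3k}}{a},\nonumber\\
|S|^2&=b\,s_{14}s_{3k},&\mathrm{Re}\,S^*A&=\frac{s_{14}T_{143k}}{a},&\mathrm{Re}\,S^*C&=\frac{s_{14}s_{3k}T_{142k}}{a}.
\label{prod}
\end{align}

In the rest frame of the neutrino pair, let $\vartheta$ and $\varphi$ be the angles of the neutrino about the electron direction. Put $\xi=(1-\cos\vartheta)/2$ and $\bar\xi=1-\xi$. Phase space is uniform in $\xi$ and $\varphi$, and
\begin{equation}
u=\bar a\xi,\qquad v=v_0+d,\qquad d=d_0\cos\varphi,\qquad
v_0=\frac{ab\bar\xi+z\xi}{\bar a},\qquad d_0^2=\frac{4abz\,\xi\bar\xi}{\bar a^2}.
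\end{equation}
Momentum conservation gives $s_{14}=\bar a\bar\xi$, $s_{23}=\bar b-v$, $s_{3k}=a+u-v$ and $s_{4k}=b-u+v$. Hence
\begin{equation}
T_{143k}=az\bar\xi-\frac{\bar ad}{2},\qquad
T_{142k}=-ab\bar\xi-\frac{\bar ad}{2},\qquad
T_{k243}=\frac{zb(\xi-a\bar\xi)}{\bar a}-\frac{(z-b)d}{2}.
\label{T}
\end{equation}
Denoting the average over $\xi$ and $\varphi$ by an overline, we obtain
\begin{equation}
\overline{|A|^2}=\frac{z\bar a^2}{3ab},\qquad\overline{S^*A}=\frac{z\bar a}{3},\qquad\overline{|S|^2}=\frac{b(2az+b)}{6}.
\label{Zavg}
\end{equation}

For the $W$ terms define
\[
P=\frac{\mu}{\mu+\bar a\xi},\qquad D=\mu+v_0,\qquad E=\mu+a+\bar a\xi,\qquad R=\sqrt{D^2-d_0^2},\qquad t=\frac DR-1 .
\]
With $V=\mu+v=D+d$ we have $s_{3k}=E-V$. The azimuthal averages of $1/V$, $d/V$, $d^2/V$ and $1/V^2$ are $1/R$, $-t$, $Dt$ and $D/R^3$. Equations (\ref{W}), (\ref{prod}) and (\ref{T}) then give
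\begin{align}
J_{ab}&\equiv3\,\overline{S^*W}=3\bar a\int_0^1d\xi\,\bar\xi^2P\left[z-\frac{b(E-D)}{R}+t\left(\frac{\bar aE}{2a\bar\xi}-b\right)\right],\nonumber\\
K_{ab}&\equiv3ab\,\overline{A^*W}=3\bar a^2\int_0^1d\xi\,\bar\xi^2P\,h,\qquad h=z+\frac{zb(\xi-a\bar\xi)}{\bar aR}+\frac{(z-b)t}{2},\label{JKL}\\
L_{ab}&\equiv3ab\,\overline{|W|^2}=3\bar a^2\int_0^1d\xi\,\bar\xi^2P^2\left[2h-z+b\left(\frac{E+\mu}{R}-\frac{\mu ED}{R^3}-1\right)\right].\nonumber
\end{align}

We now set $s=M_Z^2$ and $\chi(zs)=1/x$. The relative error of the latter is $\Gamma_Z^2/(xM_Z)^2<0.7\%$. The three-body phase space is $s\,dx\,dy/(256\pi^3)$ times the angular average. Summing over helicities and flavors, and including the flux and spin factor $1/(8s)$, we find
\begin{equation}
\frac{d\sigma}{dx\,dy}=\sigma_0\left[\frac{4B}{3x^2x_T^2}+\varepsilon_1\frac{M_Z}{\Gamma_Z}\,\frac{2y\,I}{3x}+(\varepsilon_1^2+\varepsilon_2^2)\frac{M_Z^2}{\Gamma_Z^2}\,\frac{x^2+y^2+2zx_T^2}{12}\right].
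\label{master}
\end{equation}
Here $\sigma_0=\alpha G_F^2M_Z^2G/(8\pi^2)$, $G=3(g_L^2+g_R^2)$, and
\begin{align}
I&=z+\frac{g_Lx}{G}\,\frac{J_{ab}-J_{ba}}{y},\nonumber\\
B&=z(\bar a^2+\bar b^2)+\frac{2g_Lx}{G}(K_{ab}+K_{ba})+\frac{x^2}{G}(L_{ab}+L_{ba}).
\label{IB}
\end{align}
Both $I$ and $B$ are even in $y$. The term linear in $\varepsilon_2$ is proportional to $\mathrm{Re}\,\chi(s)$ in this approximation and vanishes on the pole. By CP, any correction to it is even in $y$. The asymmetry thus comes entirely from the second term of Eq.~(\ref{master}). The squared anomalous amplitude is symmetric for both benchmarks.

The last fraction in Eq.~(\ref{master}) integrates over $y$ to $2x^3(2-x)/9$, and then over $x$ to $1/15$. This term describes resonant $Z$ production followed by the anomalous decay, so
\begin{equation}
\frac{\sigma_0}{15}(\varepsilon_1^2+\varepsilon_2^2)\frac{M_Z^2}{\Gamma_Z^2}=\sigma_Z\,\BR,\qquad
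\sigma_Z=\frac{12\pi\Gamma_{ee}}{M_Z^2\Gamma_Z},\qquad\Gamma_{ee}=\frac{G_FM_Z^3G}{9\sqrt2\,\pi}.
\label{norm}
\end{equation}

The size of the interference can be checked against published results. Without $W$ exchange, the angular distribution must be that of $e^+e^-\to\gamma Z$ for a boson of squared mass $zs$. Equations (8) and (9) of Ref.~\cite{CR} give this distribution, with $\bar s=1/z$, as proportional to
\[
\frac{1+\cos^2\theta+4\bar s/(\bar s-1)^2}{\sin^2\theta}+C_A\cos\theta+C_{2L}\left[\bar s+2+(\bar s-2)\cos^2\theta\right],
\]
where $C_A^2=8C_{2L}$ for a purely absorptive $\gamma ZZ$ coupling. For $J=K=L=\varepsilon_2=0$, Eq.~(\ref{master}) has exactly this form, with $C_A=\varepsilon_1x^2M_Z/\Gamma_Z$ and $C_{2L}=C_A^2/8$.

To extract the odd term we give each event the weight
\begin{equation}
w=x\,y\,x_T^2=\frac{16\,E_\gamma\,p_z\,p_T^2}{s^2}.
\label{w}
\end{equation}
This is the ratio of the second to the first term of Eq.~(\ref{master}), apart from a constant and the factor $I/B$. To leading order in the coupling,
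\begin{equation}
\int w\,d\sigma=\frac23\sigma_0\varepsilon_1\frac{M_Z}{\Gamma_Z}N_I,\qquad
\int w^2d\sigma=\frac43\sigma_0N_B,\qquad
\{N_I,N_B\}=\int_{x_T>x_0}\!\!dx\,dy\;y^2x_T^2\,\{I,B\}.
\label{moments}
\end{equation}

Our inputs are $M_Z=91.19$ GeV, $\Gamma_Z=2.495$ GeV, $\mu=0.777$, $s_W^2=0.2315$, $\alpha=1/137.04$ and $G_F=1.1664\times10^{-5}~\mathrm{GeV}^{-2}$. They give $G=0.3771$, $\sigma_0=15.35$ fb and $\sigma_Z=59.0$ nb.

We evaluate Eq.~(\ref{JKL}) with the two-point Gauss rule for the weight $3\bar\xi^2$, which has nodes $0.1225$, $0.5442$ and weights $0.6976$, $0.3024$. For Eq.~(\ref{moments}) we use Gauss--Legendre rules with four points in $x\in[x_0,1]$ and five points in $y\in[-Y,Y]$, where $Y^2=x^2-x_0^2$. The integrands are even in $y$ and vanish at $y=0$, so only the eight points of Table~\ref{nodes} are needed. The result is
\begin{equation}
N_I=7.08\times10^{-3},\qquad N_B=6.59\times10^{-3},\qquad N_I^2/N_B=7.6\times10^{-3}.
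\label{N}
\end{equation}

\begin{table}
\caption{The functions of Eqs.~(\ref{JKL}) and (\ref{IB}) at the quadrature nodes. The weight $\omega$ includes the factor $y^2x_T^2$ and both signs of $y$, so that $N_I=\sum\omega I$ and $N_B=\sum\omega B$.\label{nodes}}
\begin{ruledtabular}
\begin{tabular}{ccrrrcccc}
$x$&$y$&$10^3\omega$&$J_{ab}$&$J_{ba}$&$K_{ab}+K_{ba}$&$L_{ab}+L_{ba}$&$I$&$B$\\\hline
0.3961&0.0988&0.028&0.4165&0.3721&0.6447&0.5411&0.477&0.641\\
0.3961&0.1663&0.035&0.4325&0.3576&0.6514&0.5484&0.477&0.646\\
0.5652&0.2385&1.340&0.2802&0.2118&0.3852&0.3272&0.319&0.427\\
0.5652&0.4014&1.133&0.3062&0.1896&0.4134&0.3583&0.318&0.453\\
0.7858&0.3786&9.680&0.0837&0.0640&0.1446&0.1262&0.185&0.218\\
0.7858&0.6371&6.056&0.0866&0.0517&0.1799&0.1642&0.184&0.269\\
0.9549&0.4782&14.993&$-0.0709$&$-0.0016$&0.0243&0.0297&0.144&0.0686\\
0.9549&0.8048&8.130&$-0.1194$&0.0029&0.0363&0.0396&0.148&0.0857
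\end{tabular}
\end{ruledtabular}
\end{table}

Cases with elementary integrals indicate a quadrature error of about $1\%$. For $\bar a=1$, where $P$ varies most, the $\xi$ rule gives $0.7804$, $0.6251$ and $0.2196$ for the averages of $P$, $P^2$ and $\xi P/\mu$. The exact values are $0.7814$, $0.6285$ and $0.2186$. For $I=z$, the $(x,y)$ rule and the exact integral both give $N_I=5.526\times10^{-3}$. The result also does not hinge on the $W$ diagrams, since dropping all of them gives $N_I^2/N_B=6.3\times10^{-3}$.

We will need three more integrals over the same region. We do their $y$ integrals exactly, with $I$ and $B$ interpolated linearly in $y^2$ at each $x$ node:
\begin{equation}
N_0=\int\frac{B\,dx\,dy}{x^2x_T^2}=2.57,\quad
N_1=\int\frac{|y|B}{x}dx\,dy=0.0771,\quad
N_2=\int\frac{|y|I}{x}dx\,dy=0.0661 .
\label{N012}
\end{equation}
Because of the square-root edge at $x=x_0$, $N_0$ is accurate only to a few percent.

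Additional ISR lowers the squared collision energy to $s(1-\zeta)$. Put $\gamma=\Gamma_Z/M_Z$. Since $\mathrm{Im}\,\chi=\gamma|\chi|^2$, the asymmetry follows the ordinary Breit--Wigner line shape and is reduced in the same way as the $Z$ peak. With the soft radiator of Ref.~\cite{KF}, $\beta=0.108$ and $\delta_V=0.087$, the reduction factor is
\begin{equation}
(1+\delta_V)\int_0^\infty d\zeta\,\frac{\beta\zeta^{\beta-1}\gamma^2}{\zeta^2+\gamma^2}=(1+\delta_V)\,\gamma^\beta\frac{\pi\beta/2}{\sin(\pi\beta/2)}=0.74 .
\end{equation}
The hard part of the radiator, and each of the four powers of $s$ in $\sigma_0\varepsilon_1E_\gamma p_zp_T^2$, lower this by up to $\pi\beta\gamma/2=0.005$. We therefore multiply the resonant terms by $r=0.72$. We keep the background at its Born value. The photon efficiency is $\eta=0.94$, the fraction of SM events that pass the reconstruction and acceptance cuts in Table~I of Ref.~\cite{DSK}, rounded down.

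These choices can be tested by repeating the counting analysis. At $\mathcal L_{\rm int}=125~\mathrm{ab}^{-1}$ we predict $\frac43\sigma_0N_0\eta\mathcal L_{\rm int}=6.2\times10^6$ background events, and the simulation of Ref.~\cite{DSK} finds $5.73\times10^6$. The last term of Eq.~(\ref{master}) has an acceptance of $0.83$. At $100~\mathrm{ab}^{-1}$ this gives a $3\sigma$ counting reach of $2.0\times10^{-9}$, compared with $2.2\times10^{-9}$ in Ref.~\cite{DSK}. Both numbers agree within $10\%$.

At equal nominal couplings, the signal yields of Ref.~\cite{DSK} are four to five times ours for both benchmarks. This suggests a factor of about two in the normalization of the vertex. Such a factor cancels in the reach in $\BR$, so we compare only branching ratios.

\section{Results on the anomalous $Z\nu\bar\nu\gamma$ couplings}

We define the statistical significance by sums over the selected events,
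\begin{equation}
SS=\frac{\sum_iw_i}{\sqrt{\sum_iw_i^2}}.
\label{SS}
\end{equation}
If CP is conserved, Eq.~(\ref{null}) says that, given the values $|w_i|$, the signs of the $w_i$ are independent and equally likely. For millions of events with bounded weights, $SS$ is then a standard normal variable, whatever the rate and shape of the background. No SM prediction or luminosity measurement enters Eq.~(\ref{SS}). The background uncertainty $\delta_{\rm sys}$ of Ref.~\cite{DSK} changes the expected reach only by the relative amount $\delta_{\rm sys}$.

In the presence of $\kappa_1$, the mean of $\sum w_i$ is $r\eta\mathcal L_{\rm int}\int w\,d\sigma$ and its variance is $\eta\mathcal L_{\rm int}\int w^2d\sigma$. Near the reach, the anomalous terms change the variance by less than $1\%$. Equations (\ref{norm}), (\ref{moments}) and (\ref{N}) give our main result for the expected significance,
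\begin{equation}
SS^2=5\,\frac{N_I^2}{N_B}\,\eta\,r^2\,\mathcal L_{\rm int}\,\sigma_Z\,f_1\,\BR
=1.37\times10^{11}\,f_1\,\BR\;\frac{\mathcal L_{\rm int}}{125~\mathrm{ab}^{-1}}.
\label{main}
\end{equation}

Table~\ref{limits} lists the reach. At the FCC-ee, $|SS|=3$ corresponds to
\begin{equation}
\BR=1.3\times10^{-10}\quad(\kappa_1=\kappa_2),\qquad\BR=6.6\times10^{-11}\quad(\alpha_8).
\end{equation}
In the normalization of Eqs.~(\ref{L}) and (\ref{match}), the couplings are $|\kappa_1|/\Lambda^2=0.15~\mathrm{TeV}^{-2}$ and $|\alpha_8|/\Lambda^4=0.38~\mathrm{TeV}^{-4}$. The gains in $\BR$ over Ref.~\cite{DSK} are factors of $14$ and $30$ at $\delta_{\rm sys}=0$, although we use only the on-peak data. Relative to counting within our own calculation, they are $14$ and $27$.

The test is two-sided because the sign of $\kappa_1$ is unknown. Requiring the false-alarm probability of a one-sided $3\sigma$ or $5\sigma$ test would raise our entries by $14\%$ or $5\%$. From the comparison at the end of Sec.~II, we estimate that omitted radiative and detector corrections affect the reach by $10$--$20\%$.

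\begin{table}
\caption{Reach in $\BR(Z\to\nu\bar\nu\gamma)$, in units of $10^{-10}$, at the FCC-ee, with CEPC values in parentheses. The counting rows are from Ref.~\cite{DSK} and use $205~\mathrm{ab}^{-1}$ at three energies for the FCC-ee. The asymmetry rows use $125~\mathrm{ab}^{-1}$ on the peak. All CEPC entries use $100~\mathrm{ab}^{-1}$. The asymmetry rows are insensitive to $\delta_{\rm sys}$, and $\delta_{FB}$ is the uncertainty on the instrumental asymmetry.\label{limits}}
\begin{ruledtabular}
\begin{tabular}{clcc}
Coefficient&Method&$3\sigma$&$5\sigma$\\\hline
$\kappa_1/\Lambda^2=\kappa_2/\Lambda^2$&counting, $\delta_{\rm sys}=0$&19.0 (21.6)&31.8 (36.1)\\
&counting, $\delta_{\rm sys}=1\%$&512 (538)&854 (894)\\
&counting, $\delta_{\rm sys}=5\%$&2560 (2680)&4270 (4460)\\
&weight $w$, $\delta_{FB}=0$&1.3 (1.6)&3.7 (4.6)\\
&weight $w'$, free hemisphere efficiencies&1.7 (2.1)&4.6 (5.7)\\
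&weight $w$, $\delta_{FB}=10^{-3}$&4.2 (4.5)&12 (13)\\\hline
$\alpha_8/\Lambda^4$&counting, $\delta_{\rm sys}=0$&19.5 (22.2)&32.7 (37.1)\\
&counting, $\delta_{\rm sys}=1\%$&535 (563)&891 (936)\\
&counting, $\delta_{\rm sys}=5\%$&2670 (2800)&4460 (4670)\\
&weight $w$, $\delta_{FB}=0$&0.66 (0.82)&1.8 (2.3)\\
&weight $w'$, free hemisphere efficiencies&0.83 (1.0)&2.3 (2.9)\\
&weight $w$, $\delta_{FB}=10^{-3}$&2.1 (2.3)&5.8 (6.3)
\end{tabular}
\end{ruledtabular}
\end{table}

The choice of weight accounts for much of the gain. The plain asymmetry, with weight $\mathrm{sgn}\,y$, replaces $N_I^2/N_B$ by $N_2^2/N_0=1.7\times10^{-3}$ and is $4.5$ times weaker. By the Cauchy--Schwarz inequality, no odd weight can exceed $\int y^2x_T^2I^2/B\,dx\,dy\approx10^{-2}$, which is attained by $wI/B$. The polynomial in Eq.~(\ref{w}) retains about three quarters of this optimum.

A false signal requires an experimental difference between the two hemispheres. The simplest one, an unknown overall efficiency in each hemisphere, can be removed using the signal sample itself. Take
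\begin{equation}
w'=w-\lambda\,\mathrm{sgn}\,y,\qquad\lambda=N_1/N_0=0.030,
\end{equation}
where $\lambda$ is the mean of $|w|$ and can be measured. If the efficiency is $\eta(1+\delta\,\mathrm{sgn}\,y)$, the SM mean of $\sum w_i'$ is proportional to $\delta\int(|w|-\lambda)\,d\sigma$, which is zero for any $\delta$. In Eq.~(\ref{main}) we must then replace
\begin{equation}
\frac{N_I^2}{N_B}\to\frac{(N_I-\lambda N_2)^2}{N_B-N_1^2/N_0}=6.1\times10^{-3},
\end{equation}
which costs $25\%$ in $\BR$.

Other effects need external calibration. They include different energy scales in the two hemispheres, efficiency differences that depend on the photon momentum, and unequal beam energies. Let $\delta_{FB}$ be the total instrumental uncertainty on $\sum w_i/\sum|w_i|$. Adding $\delta_{FB}^2(\sum|w_i|)^2$ to the variance multiplies the reach in $\BR$ by
\begin{equation}
1+N_{\rm eff}\,\delta_{FB}^2,\qquad
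N_{\rm eff}=\frac43\sigma_0\eta\mathcal L_{\rm int}\frac{N_1^2}{N_B}=2.2\times10^6\;\frac{\mathcal L_{\rm int}}{125~\mathrm{ab}^{-1}}.
\end{equation}
Statistical errors dominate for $\delta_{FB}<7\times10^{-4}$. The asymmetry beats the counting result with no systematic error as long as $\delta_{FB}<2.5\times10^{-3}$ for $\kappa_1=\kappa_2$, and $\delta_{FB}<3.6\times10^{-3}$ for $\alpha_8$. Even for $\delta_{FB}=1\%$ the $3\sigma$ reaches are $2.9\times10^{-8}$ and $1.4\times10^{-8}$, below the counting results at $\delta_{\rm sys}=1\%$. The much larger $\gamma\gamma$ and $\mu^+\mu^-\gamma$ samples also obey Eq.~(\ref{null}) and can serve for calibration. We have not determined the value of $\delta_{FB}$ that a real detector would achieve.

Reducible backgrounds add to $N_B$ but do not bias the test. Reference~\cite{DSK} finds no $\ell^+\ell^-\gamma$ or $\gamma\gamma\gamma$ events after the cuts. An experiment may still need to exclude the end point, where $e^+e^-\to\gamma\gamma$ events with one lost photon accumulate. For $x<0.9$, cubic interpolation of Table~\ref{nodes} in $x$ gives $N_I=4.1\times10^{-3}$ and $N_B=5.1\times10^{-3}$. The statistical $3\sigma$ reaches then become $3.0\times10^{-10}$ and $1.5\times10^{-10}$.

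Finally, the improvement survives without flavor universality. Each flavor contributes one third of the $Z$-exchange part of $N_I$, and $\nu_e$ also contributes the $W$ part. Thus $N_I^\mu=N_I^\tau=1.84\times10^{-3}$ and $N_I^e=3.40\times10^{-3}$. If only flavor $f$ couples, $N_I^2$ in Eq.~(\ref{main}) is replaced by $3(N_I^f)^2$. The reach weakens by a factor of $1.4$ for $\nu_e$ and $4.9$ for $\nu_\mu$ or $\nu_\tau$. The least favorable of these cases gives $6.5\times10^{-10}$ at $3\sigma$.

\section{Conclusion}

On the $Z$ pole, the phase of the resonance allows the CP-odd $Z\nu\bar\nu\gamma$ coupling to interfere with tree-level $\nu\bar\nu\gamma$ production. We have derived the resulting photon distribution, Eq.~(\ref{master}), and shown that the weight $E_\gamma p_zp_T^2$ extracts most of the information in the interference. With the event selection of Ref.~\cite{DSK}, the statistical $3\sigma$ reach of the FCC-ee improves from $1.90\times10^{-9}$ to $1.3\times10^{-10}$ for the dimension-6 benchmark, and from $1.95\times10^{-9}$ to $6.6\times10^{-11}$ for the dimension-8 benchmark. The test needs no prediction of the background. It needs instead control of the instrumental asymmetry at the level of $10^{-3}$ or better.

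These values lie below the SM branching ratio because the SM decay conserves CP and does not contribute to the asymmetry. They do not imply that the SM decay can be observed. The method gives no gain for a purely CP-even coupling, for a coupling to right-handed neutrinos alone, or for flavor combinations whose interference vanishes. Those cases still require a rate measurement.

\end{document}
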